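# Universal control of the Dicke manifold in dipolar atom arrays in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Permutation-symmetric states of $N$ qubits are resources for sensing and error correction, but finite-range interactions drive population out of the symmetric subspace. Recent optimal-control calculations for globally driven dipolar arrays reached selected states of up to 19 atoms, and suggested that full control is inefficient or impossible. We prove that it is both possible and efficient. In a two-dimensional dipolar array with nearest-neighbor coupling $V$, a uniform drive prepares any symmetric state to error $\delta$ in time $O(N^{3/2}(N/\delta)^\eta/V)$, for any fixed $\eta>0$. Any unitary on the Dicke manifold costs one more factor of $N$. The errors refer to the full Hilbert space, and the pulses are computed in classical polynomial time. The construction extends to every connected interaction graph, and every target can also be reached exactly in finite time. Finally, we prove lower bounds $N^{1-\eta}$ for typical states and $N^{2-\eta}$ for typical gates. Our protocol attains these exponents for $1/r^\alpha$ interactions in dimension $D\ge\alpha$.

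## I. Introduction

The symmetric subspace of $N$ qubits, or Dicke manifold, is a collective spin $J=N/2$. It contains squeezed, GHZ, Dicke and extremal quantum states, as well as permutation-invariant codes [1]. One would like to prepare any of its states, and apply any gate to it, without addressing individual qubits.

With all-to-all interactions, rotations and one-axis twisting $e^{-i\theta J_z^2}$ are universal on this space [2]. Gutman *et al.* gave a commutator construction of arbitrary gates using $O(N^4)$ operations times a Trotter overhead [3]. Bond *et al.* gave counting and numerical evidence that $2N/3$ twists prepare any state, with angles typically of order one [4]. Exact state synthesis in $O(N)$ steps is known when a bosonic mode supplies geometric phase gates [5].

Finite-range interactions do not preserve the Dicke manifold. Rey *et al.* observed that a Heisenberg term protects it with a gap [6]. Cappellaro and Lukin engineered such a term from dipolar couplings with global pulses, and obtained twisting at first order [7]. Recent work applies this mechanism to squeezing and GHZ-like states [8–11] and relates it to the gap of the graph Laplacian [12]. These analyses rely on low-order perturbation theory, spin-wave theory or numerics, and do not give error bounds for general targets. Other approaches add a local control [13], and purely global control has known obstructions to universality on the full register [14].

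Pannier-Günther, Buchemmavari, Poggi and Deutsch studied universal control of the Dicke manifold in a two-dimensional dipolar Rydberg array [15]. They optimized pulses in a truncated Hilbert space for $N\le19$, and verified fidelities of about $0.94$–$0.98$ for GHZ and low Dicke states at $N=14$. The method failed for the extremal quantum state. They concluded that efficiently computable global pulses cannot give full control of this system, and raised the possibility that some symmetric states are unreachable.

Here we show that every symmetric state and gate is reachable, by pulses that are efficient both to compute and to run. Let $v$ be the largest total coupling of one atom. At inverse-polynomial error, and for any $\eta>0$, we obtain the following bounds on $vT$, where $T$ is the control time.

| Target | Sufficient: dipolar, $D=2$ | Sufficient: $\alpha\le D$ | Necessary for typical targets |
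|---|---|---|---|
| State | $N^{3/2+\eta}$ | $N^{1+\eta}$ | $N^{1-\eta}$ |
| Gate | $N^{5/2+\eta}$ | $N^{2+\eta}$ | $N^{2-\eta}$ |

Two ingredients are, to our knowledge, new. The first is a compilation of any symmetric state with *total* twisting angle $O(\log N\log(N/\delta))$, which also improves on the all-to-all constructions above. The second is a proof that gap protection simulates twisting to any inverse-polynomial accuracy, with a slowdown essentially equal to the inverse Laplacian gap.

Section II defines the model and Sec. III constructs the protocol. Section IV proves the fidelity guarantees and speed limits. Section V discusses physical requirements, and Sec. VI concludes. Two technical lemmas are proved in the appendices.

## II. Model

We use the Hamiltonian of Ref. [15],

$$
H(t)=\Omega(t)J_{\phi(t)}+H_{\rm int},\qquad H_{\rm int}=\frac12\sum_{i<j}V_{ij}\big(\sigma_x^{(i)}\sigma_x^{(j)}+\sigma_y^{(i)}\sigma_y^{(j)}\big),\tag{1}
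$$

where $J_\phi=J_x\cos\phi+J_y\sin\phi$. The couplings $V_{ij}=V_{ji}\ge0$ may form any connected graph on $N\ge2$ sites. Let $v$ and $\bar v$ be the maximum and the mean over $i$ of $\sum_jV_{ij}$. Let $\Delta$ be the smallest nonzero eigenvalue of the graph Laplacian. Taking the trace of the Laplacian gives $\Delta\le2\bar v$.

For $V_{ij}=V/r_{ij}^\alpha$ on a lattice patch of unit spacing and diameter $O(N^{1/D})$, comparison with the complete graph gives

$$
\Delta\ge N\min_{i\ne j}V_{ij}\ge cVN^{1-\alpha/D}.\tag{2}
$$

The dipolar hexagons of Ref. [15] therefore have $\Delta\ge cV/\sqrt N$ and $V\le\bar v\le v=O(V)$. For $\alpha\le D$, both $v/\Delta$ and $v/\bar v$ are $O(\log N)$.

Write $\mathcal D$ for the Dicke manifold, $\Pi$ for its projector, and $n=N+1$ for its dimension. A propagator $U$ *implements* a gate $U_{\rm tar}$ on $\mathcal D$ with error $\delta$ if

$$
\|U\Pi-e^{i\chi}U_{\rm tar}\Pi\|\le\delta
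$$

for some phase $\chi$. This definition includes leakage, and errors add under composition. Similarly, $U$ *prepares* $|\Psi\rangle$ with error $\delta$ if $\|U|{\uparrow}\rangle^{\otimes N}-e^{i\chi}|\Psi\rangle\|\le\delta$, which implies fidelity at least $1-\delta^2$.

We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm. Positive constants $c,C$ may change from line to line. They may depend on fixed expansion orders and exponents, but never on $N$, the graph, the target or the error.

### A. Tunable anisotropy

Let $\tau_e$ swap the two qubits of an edge $e=\{i,j\}$, and define

$$
L=\sum_eV_e(\tau_e-1),\qquad Z_\nu=\sum_{i<j}V_{ij}\sigma_\nu^{(i)}\sigma_\nu^{(j)}.
$$

Up to constants, $Z_x+Z_y+Z_z=2L$ and $H_{\rm int}=L-Z_z/2$. Global $\pi/2$ pulses turn $Z_z$ into $Z_x$ or $Z_y$ [7,16]. Spending a fraction $\xi$ of the time in the $z$ frame and $(1-\xi)/2$ in each of the others gives the average Hamiltonian

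$$
\frac{1+\xi}{2}\,(L+aZ_z),\qquad a=\frac{1-3\xi}{2(1+\xi)}\in\Big[-\frac12,\frac12\Big].\tag{3}
$$

Thus $L+a(t)Z_z$ can be simulated with at most a twofold increase in time.

Our waveforms have $|\dot a|\le Cv$, so cycling through the frames with period $h$ gives Trotter error $O(ThN^2v^2)$. Any global rotation is a product of three equatorial rotations. At Rabi frequency $\Omega$ it takes time $O(1/\Omega)$ and has error $O(Nv/\Omega)$. The total of these errors is below $\delta$ once $1/(vh)$ and $\Omega/v$ are suitable polynomials in $N$, $vT$ and $1/\delta$. We may therefore design the protocol using $L+a(t)Z_z$ and instantaneous rotations.

### B. Local Magnus expansion

Expand an operator in Pauli strings, $A=\sum_Pa_PP$. Its *weight* is the largest support of a string that occurs. Its *local norm* is

$$
|A|_{\rm loc}=\max_i\sum_{P\text{ acting on }i}|a_P|.
$$

A traceless operator obeys $\|A\|\le N|A|_{\rm loc}$. Operators of weights $d$ and $d'$ obey $|[A,A']|_{\rm loc}\le2(d+d')|A|_{\rm loc}|A'|_{\rm loc}$. A global rotation increases the local norm by at most a factor $3^d$. We need a finite-order form of the known local Magnus estimates [17].

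**Lemma 1.** *Let $U$ be generated over $s\in[0,1]$ by $\sum_{j=1}^kx^jH_j(s)$. Suppose that each $H_j$ is Hermitian, has weight at most $d$, and obeys $|H_j|_{\rm loc}\le b^j$. If $b|x|\le1$, then*

$$
\Big\|U-\exp\Big(-i\sum_{j=1}^kx^jK_j\Big)\Big\|\le CN(b|x|)^{k+1},
$$

*where the $K_j$ are the Magnus coefficients, of weight at most $jd$, and $C=C(k,d)$.*

*Proof.* For $K(s)=\sum_{j\le k}x^jK_j(s)$, the unitary $e^{-iK(s)}$ is generated by

$$
\int_0^1e^{-iuK}K'e^{iuK}du=\sum_{r<k}\frac{(-i\,{\rm ad}_K)^rK'}{(r+1)!}+O\big(\|{\rm ad}_K^kK'\|\big).
$$

The $K_j$ are defined recursively by $K(0)=0$ and by matching this expression to the Hamiltonian through order $x^k$. They are iterated integrals of nested commutators, so $|K_j|_{\rm loc}$ and $|K_j'|_{\rm loc}$ are at most $Cb^j$. Every unmatched term is a commutator of order at least $k+1$, with norm at most $CN(b|x|)^{k+1}$. Duhamel's formula gives the claim. ∎

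## III. Quantum Control Protocol

Call $e^{-i\theta J_z^2}$ a *short twist* if $|\theta|\le1/n$. We first compile the target into short twists and rotations, working entirely in $\mathcal D$. We then realize each short twist on the array.

### A. Compilation into short twists

Let $W=R_0Q_1R_1\cdots Q_rR_r$ have independent factors. Each $R_j$ is a Haar-random global rotation. Each $Q_j$ is the identity with probability $1/2$, and otherwise a twist with angle uniform in $[-1/n,1/n]$. On $\mathcal D$, define

$$
X=\frac2NW^\dagger J_zW,\qquad\text{so that}\qquad\|X\|=1,\quad\|X\|_2^2\ge n/3 .
$$

The gate $e^{-i\zeta X}$ uses at most $2r$ short twists, for any real $\zeta$.

**Lemma 2.** *For $r=\lceil C\ln n\rceil$, with $C$ an absolute constant, every traceless Hermitian $Y$ on $\mathcal D$ satisfies*

$$
\mathbb E\,[{\rm tr}(XY)]^2\ge\frac{\|X\|_2^2\|Y\|_2^2}{2n^2}.
$$

Appendix A proves this by showing that the random kicked top has a second-moment spectral gap independent of $N$. Design-like behavior of such tops was observed numerically in Ref. [18]. We combine the lemma with randomized gradient steps, as introduced for state preparation by Magann, Economou and Arenz [19].

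**Proposition 1.** *Rotations and $O(N\log N\log(N/\delta))$ short twists prepare any state in $\mathcal D$ with error $\delta$. Rotations and $O(N^2\log N\log(N/\delta))$ short twists implement any gate on $\mathcal D$ with error $\delta$. The sequences are found with an expected ${\rm poly}(N,\log(1/\delta))$ operations on $n\times n$ matrices.*

*Proof.* Given $Y$, sample $X$ until

$$
[{\rm tr}(XY)]^2\ge\|X\|_2^2\|Y\|_2^2/(4n^2).\tag{4}
$$

The left side never exceeds $\|X\|_2^2\|Y\|_2^2$. By Lemma 2, each trial therefore succeeds with probability at least $1/(4n^2)$.

*States.* A random spin coherent state has mean fidelity $1/n$ with the target. Sampling thus finds a starting state with fidelity $F\ge1/(2n)$.

Let $\rho$ and $\rho_{\rm tar}$ be the current and target projectors. Take $Y=-i[\rho,\rho_{\rm tar}]$, for which $\|Y\|_2^2=2F(1-F)$. Under $e^{-i\zeta X}$, the fidelity has $F'(0)={\rm tr}(XY)$ and $|F''|\le4$. Choosing $\zeta={\rm tr}(XY)/4$ raises it by at least

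$$
\frac{[{\rm tr}(XY)]^2}{8}\ge\frac{F(1-F)}{48n}.
$$

After $O(n\log(n/\delta))$ steps we have $1-F\le\delta^2/2$, which gives error at most $\delta$.

*Gates.* For the current circuit $U$, put $E=UU_{\rm tar}^\dagger$. Let $Y$ be a traceless Hermitian matrix of least norm $\|Y\|_2$ with $E\propto e^{iY}$; it is found from the eigenphases of $E$. Then $\|Y\|_2\le\pi\sqrt n$ is the bi-invariant geodesic distance from $E$ to the identity in $PU(n)$.

The map $Y\mapsto e^{iY}$ does not increase lengths. Hence $e^{-i\zeta X}E$ lies within distance $\|Y-\zeta X\|_2$ of the identity. With $\zeta={\rm tr}(XY)/\|X\|_2^2$, Eq. (4) shows that the squared distance is multiplied by at most $1-1/(4n^2)$. So $O(n^2\log(n/\delta))$ steps suffice. ∎

### B. A single adiabatic pulse

Fix an order $k$, and let $g(s)\propto s^{k+1}(1-s)^{k+1}$ have unit integral on $[0,1]$. For a small parameter $\mu>0$, let $U(x)$ be the propagator of

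$$
L+\frac{x}{vt_0}\,g(t/t_0)\,Z_z,\qquad0\le t\le t_0=\frac1{\mu\Delta}.\tag{5}
$$

The perturbation is extensive, and its norm can greatly exceed $\Delta$. We therefore expand the logarithm of the wavefunction, as Kirkwood and Thomas did for ground states [20].

A diagonal operator is a polynomial $f=\sum_Bf(B)\prod_{i\in B}\sigma_z^{(i)}$. We identify it with its array of coefficients $f(B)$, indexed by sets of sites. Write $|f|$ for the array of absolute values, $\|f\|_1$ for their sum, and $\langle f\rangle$ for the average of $f$ over all site permutations. Define

$$
w_e=\frac{V_e}{\Delta},\quad\nabla_ef=\tau_ef\tau_e-f,\quad\mathcal L=\sum_ew_e\nabla_e,\quad\mathcal M=1-\mathcal L,\quad G=\mathcal M^{-1}.
$$

The resolvent $G=\int_0^\infty e^{-t}e^{t\mathcal L}dt$ is a convex combination of site permutations. We measure arrays by their local norm after smoothing,

$$
\|h\|_*=\big|\,G|h|\,\big|_{\rm loc}.
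$$

Both $G$ and $\langle\cdot\rangle$ are contractions for this seminorm, and $\|f\|_*\le|f|_{\rm loc}\le\|\mathcal Mf\|_*$. Put $\lambda=2+\ln N$.

**Lemma 3.** *Consider polynomials of degree at most $d$ with no constant term.*

*(a) If $\langle h\rangle=0$, the solution of $-\mathcal Lf=h$ with $\langle f\rangle=0$ obeys $\|\mathcal Mf\|_*\le C\lambda\|h\|_*$.*

*(b) If $r\ge2$ and $\|\mathcal Mf_j\|_*\le1$ for $j=1,\dots,r$, then*

$$
\Big\|\sum_ew_e\prod_{j=1}^r\nabla_ef_j\Big\|_*\le C\lambda^2,\qquad\sum_ew_e\|\nabla_ef_1\|_1^2\le CN\lambda .
$$

*The constants depend only on $d$ and $r$.*

The proof is in Appendix B. The total rate $\sum_{e\ni i}w_e$ at a site can be as large as $v/\Delta$, and the point of part (b) is that this factor does not appear.

Below, $b$ denotes a quantity of the form $C\lambda^C$, which may increase from line to line.

**Lemma 4.** *For $\mu\le1/b$ and $|x|\le1$, the pulse $U(x)$ implements $\exp(-i\sum_{j=1}^{k+1}x^jA_j)$ with error at most $Nb\mu^{k+1}$. The $A_j$ are traceless, Hermitian, permutation invariant and independent of $x$. They have weight at most $2k+2$ and local norm at most $b$, and*

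$$
A_1=\frac{2\bar v}{v(N-1)}J_z^2+\text{const}.\tag{6}
$$

*Proof.* For $\psi_0\in\mathcal D$ and diagonal $S$, we have $\tau_ee^S\psi_0=e^{S+\nabla_eS}\psi_0$. So $e^{S}\psi_0$ solves the Schrödinger equation in the variable $s=t/t_0$ if the residual

$$
\mathcal R=\mu^{-1}\sum_ew_e\big(e^{\nabla_eS}-1\big)+xgZ_z/v-i\partial_sS
$$

vanishes. Take

$$
S=-i\Phi+\sum_{a=1}^{k+1}\mu^aS_a,\qquad\Phi=\sum_{a=0}^k\mu^a\Phi_a,
$$

with $\Phi$ permutation invariant, $\Phi(0)=0$, $\langle S_a\rangle=0$ and $S_0=0$. The orders $\mu^0,\dots,\mu^k$ of $\mathcal R$ vanish if

$$
\partial_s\Phi_a=\langle h_a\rangle,\qquad-\mathcal LS_{a+1}=h_a-\langle h_a\rangle-i\partial_sS_a .\tag{7}
$$

Here $h_0=xgZ_z/v$, and for $a\ge1$,

$$
h_a=\sum_{r\ge2}\frac1{r!}\sum_{a_1+\dots+a_r=a+1}\ \sum_ew_e\prod_{j=1}^r\nabla_eS_{a_j}.
$$

We solve Eq. (7) recursively. Induction gives three properties.

1. $S_a$ is a polynomial in the spins, in $x$ and in $s$. Its degrees are at most $2a$, $a$ and $C$ respectively, and it is divisible by $x$. Hence $h_a$ is divisible by $x^2$ for $a\ge1$.
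2. $S_a$ vanishes to order at least $k+2-a$ at $s=0$ and $s=1$.
3. Every coefficient, in $x$ and $s$, of $h_a$ and of $\mathcal MS_a$ has seminorm $\|\cdot\|_*$ at most $b$. This follows from $|Z_z/v|_{\rm loc}=1$ and Lemma 3.

To bound $\mathcal R$, fix a spin configuration and an edge. Put $y_a=\nabla_eS_a$ and $y=\sum_a\mu^ay_a$. Then $|y_a|\le\|\nabla_eS_a\|_1\le4|S_a|_{\rm loc}\le b$. On a complex circle $|\mu|=c/b$ we have $|e^y-1-y|\le C\sum_a|y_a|^2$. By Cauchy's estimate, the part of $e^y-1-y$ beyond order $\mu^{k+1}$ is at most

$$
b\mu^{k+2}\sum_a\|\nabla_eS_a\|_1^2 .
$$

We sum over edges using the second bound of Lemma 3(b). The only other uncancelled term is $-i\mu^{k+1}\partial_sS_{k+1}$. Together these give $\|\mathcal R\|\le\epsilon_0:=Nb\mu^{k+1}$.

The vector $e^S\psi_0$ starts at $\psi_0$ and evolves under the rescaled Hamiltonian minus $\mathcal R$. At $s=1$ it equals $e^{-i\Phi(1)}\psi_0$. For normalized $\psi_0$, the Dyson series therefore gives

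$$
\|U(x)\psi_0-e^{-i\Phi(1)}\psi_0\|\le e^{\epsilon_0}-1 .
$$

Applied to Dicke states, this shows that the eigenvalues of $e^{-i\Phi(1)}$ on $\mathcal D$ have moduli within $e^{\epsilon_0}-1$ of one. Replacing $\Phi(1)$ by its real part thus at most doubles the error. The error is $O(\epsilon_0)$ when $\epsilon_0\le1$, and the claim is trivial otherwise.

Define $A_j$ as the coefficient of $x^j$ in ${\rm Re}\,\Phi(1)$, with its constant term removed. Property 1 gives $A_1=\langle Z_z\rangle/v$, which is Eq. (6). The two seminorms coincide on permutation-invariant arrays, so property 3 gives $|A_j|_{\rm loc}\le b$. ∎

### C. Composite pulses

Lemma 4 suppresses leakage, but leaves extensive phase errors $A_2,A_3,\dots$ that depend on the graph. We cancel them without computing them. The recursion adapts the idea of concatenated dynamically corrected gates [21].

**Proposition 2.** *For every $\kappa>0$ and $\epsilon\in(0,1)$, the array implements any short twist with error $\epsilon$ in time at most*

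$$
C_\kappa\frac{v}{\bar v\Delta}\Big(\frac N\epsilon\Big)^\kappa .
$$

*Proof.* A *word* $\mathcal W(x)$ is a finite product of pulses $RU(zx)R^\dagger$, all with the same $\mu$. Its length, its rotations $R$ and its real scale factors $z$ will depend only on $k$.

Let $|x|\le\mu\le1/b$. Replace each pulse using Lemma 4, discard the term of order $x^{k+1}$, and apply Lemma 1 to the product. This shows that the word implements

$$
\exp\Big(-i\sum_{j=1}^kx^jK_j\Big)\quad\text{with error at most }Nb\mu^{k+1}.\tag{8}
$$

The $K_j$ are permutation invariant and have weight at most $d_0=k(2k+2)$. We now regard them as operators on $\mathcal D$, modulo scalars. Say that a word has *order* $j$ if $K_1=A_1$ and $K_2=\dots=K_{j-1}=0$. The single pulse $U(x)$ has order 2.

Choose rotations $R_0,\dots,R_m$ and positive weights $\pi_0,\dots,\pi_m$ that reproduce the Haar average in every representation of integer spin at most $d_0$. A product quadrature in Euler angles does this. Multiplying all nodes by $R_0^{-1}$, we may assume $R_0=1$. An operator of weight at most $d_0$ contains only these representations. By Schur's lemma, $\sum_a\pi_aR_aK_jR_a^\dagger$ is therefore a scalar on $\mathcal D$.

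Suppose that $\mathcal W$ has order $j$, where $2\le j\le k$. In the word

$$
\mathcal W_0(x)=\mathcal W(2x)\mathcal W(-x)\mathcal W(-x),
$$

the first-order terms commute and cancel. Its exponent begins with $c_jx^jK_j$, where $c_j=2^j+2(-1)^j>0$. Set $z_a=[\pi_a/(\pi_0c_j)]^{1/j}$ and form

$$
\mathcal W(x)\prod_{a=1}^mR_a\mathcal W_0(z_ax)R_a^\dagger .
$$

The coefficients below order $j$ are unchanged. The coefficient of $x^j$ is $\pi_0^{-1}\sum_{a\ge0}\pi_aR_aK_jR_a^\dagger$, which is a scalar. The new word therefore has order $j+1$.

After $k-1$ rounds we have a word that implements $e^{-ixA_1}$, with the error in Eq. (8), in time at most $C/(\mu\Delta)$. By Eq. (6), $\lceil v/(\bar v\mu)\rceil$ repetitions with a suitable $|x|\le\mu$ give any short twist. Since $v/\bar v\le N$, the total error is at most $N^2b\mu^k$. The total time is at most $Cv/(\bar v\mu^2\Delta)$.

Choose $k\ge6/\kappa$ and $\mu=c(\epsilon/N)^{\kappa/2}$. For small enough $c=c(\kappa)$, we have $\mu\le1/b$ and error at most $\epsilon/2$. All anisotropies then lie in the range of Eq. (3), because $\Delta\le2v$. The remaining $\epsilon/2$ covers the discretization of Sec. II A. ∎

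## IV. Results

### A. Fidelities

**Theorem 1 (efficient universal control).** *For every $\eta>0$ there is a constant $C_\eta$ with the following property. For any connected graph and any $\delta\in(0,1/2]$, the Hamiltonian (1) prepares any symmetric state, or implements any gate on $\mathcal D$, with error $\delta$ in time*

$$
T_{\rm state}\le C_\eta\frac v{\bar v}\frac N\Delta\Big(\frac N\delta\Big)^\eta,\qquad T_{\rm gate}\le C_\eta\frac v{\bar v}\frac{N^2}\Delta\Big(\frac N\delta\Big)^\eta .
$$

*The pulse is piecewise constant, and depends on the graph only through $v$, $\bar v$ and $\Delta$. The number of pieces, the ratio $\Omega_{\max}/v$, and the expected number of arithmetic operations needed to compute the pulse are polynomial in $N$, $1/\delta$ and $v/\Delta$.*

*Proof.* Apply Proposition 1 with error $\delta/2$, and let $m$ be the number of short twists. Realize each twist by Proposition 2 with $\epsilon=\delta/(4m)$ and $\kappa=\eta/6$. Allow a total error $\delta/4$ for the rotations between twists.

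We have $N/\epsilon\le C(N/\delta)^5$, and the logarithms in $m$ are at most $C(N/\delta)^{\eta/6}$. This gives the stated times. The other resource bounds follow from Proposition 1, Sec. II A and $v/\bar v\le2v/\Delta$. ∎

For the two-dimensional dipolar array, Eq. (2) gives

$$
VT_{\rm state}\le C_\eta N^{3/2}(N/\delta)^\eta,\qquad VT_{\rm gate}\le C_\eta N^{5/2}(N/\delta)^\eta .
$$

These bounds cover every Dicke state and every extremal quantum state, at every $N$. For $\alpha\le D$, the exponents $3/2$ and $5/2$ become $1$ and $2$, with time measured in units of $1/v$.

If the time is unrestricted, the error can be removed entirely, even with a weak drive.

**Theorem 2 (exact controllability).** *For any connected graph and any $\Omega_{\max}>0$, every gate on $\mathcal D$ is implemented with zero error by a finite piecewise-constant pulse with $0\le\Omega\le\Omega_{\max}$.*

*Proof.* The Lie algebra generated by $iH_{\rm int}$, $iJ_x$ and $iJ_y$ is a subalgebra of $\mathfrak u(2^N)$. It therefore splits into its center and a semisimple part $\mathfrak s$. The group $\mathcal S=e^{\mathfrak s}$ is compact and connected, and it contains the global rotations.

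Split $H_{\rm int}=H_c+H_s$ accordingly. The central part $H_c$ commutes with rotations, and $\mathcal D$ is the only copy of spin $N/2$. Hence $H_c$ preserves $\mathcal D$ and acts on it as a scalar. Every propagator equals $e^{-iTH_c}U_s$, where $U_s\in\mathcal S$ is generated by $H_s+\Omega J_\phi$.

By Theorem 1, elements of $\mathcal S$ implement the target with arbitrarily small error. By compactness, some element of $\mathcal S$ implements it exactly.

We now use the Jurdjevic–Sussmann theorem [22]. It states that if a set generates the Lie algebra of a compact connected group, then finite products of its positive-time exponentials exhaust the group. The operators $-i(H_s+\Omega J_\phi)$ with $0\le\Omega\le\Omega_{\max}$ generate $\mathfrak s$. The required element is therefore reached by an admissible pulse. ∎

### B. Quantum Speed Limits

Reference [15] found $VT\propto N$ numerically for its targets. We show that typical states require almost linear time. Counting arguments for reachable states appear in Refs. [23,24]. Here Lemma 1 gives a nearly linear count with no assumption on bandwidth.

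**Theorem 3.** *Fix $\eta\in(0,1)$ and let $N$ be sufficiently large, depending only on $\eta$. Consider any graph, and global drives of arbitrary amplitude and bandwidth.*

*(a) The symmetric states that can be prepared with error $1/10$ in time $T\le N^{1-\eta}/v$ have Haar measure at most $2^{-N}$.*

*(b) The gates on $\mathcal D$ that can be implemented with error $1/10$ in time $T\le N^{2-\eta}/v$ have Haar measure at most $2^{-N^2}$.*

*Proof.* Let $a=1$ for states and $a=2$ for gates. In the frame of the drive, the Hamiltonian is a combination of the six operators

$$
\sum_{i<j}V_{ij}\big(\sigma_\nu^{(i)}\sigma_{\nu'}^{(j)}+\sigma_{\nu'}^{(i)}\sigma_\nu^{(j)}\big),
$$

with coefficients of modulus at most one. Each operator has local norm at most $2v$.

Divide $[0,T]$ into $m=\lceil N^{a-\eta/2}\rceil$ equal windows, each of length at most $N^{-\eta/2}/v$. Apply Lemma 1 with $x=N^{-\eta/2}$ and $k\ge8/\eta$. The error is $O(N^{-3})$ per window.

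Each truncated exponent is a combination of $O(1)$ fixed nested commutators of the six operators, each operator divided by $v$. These commutators have norm $O(N)$, and their coefficients are $O(1)$. Rounding the coefficients to multiples of $N^{-4}$ costs another $O(N^{-3})$ per window. We also round the final frame rotation to a net of spacing $N^{-2}$. Every propagator then lies within $O(1/N)$ of a member of a fixed list of

$$
\exp(Cm\ln N)=\exp(o(N^a))
$$

unitaries. For large $N$, targets assigned to the same member are within distance $1/4$ of one another, up to phase.

A Haar-random unit vector in $\mathbb C^j$ has fidelity at least $15/16$ with a fixed unit vector with probability $16^{-(j-1)}$. Each member of the list thus accounts for a set of states of measure at most $16^{-N}$.

For gates, expose the columns of a Haar-random unitary one at a time. Each is uniform in the orthogonal complement of the earlier ones. Each member of the list thus accounts for measure at most $\prod_{j=1}^n16^{-(j-1)}\le4^{-N^2}$. A union bound proves both claims. ∎

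Theorems 1 and 3 determine the optimal exponents of $N$ for $\alpha\le D$, including the all-to-all case. They are one for states and two for gates.

## V. Physical Implementation

The protocol uses only the uniform microwave field. Its basic operation, Eq. (3), has been demonstrated with Rydberg atoms [16]. No lattice symmetry is needed, so open boundaries, vacancies and static positional disorder are allowed. Apart from $N$, only the mean coupling $\bar v$ must be known accurately. The proofs remain valid with an upper bound in place of $v$ and a lower bound in place of $\Delta$.

The construction also applies to Ising interactions, $H_{\rm int}=Z_z$. The same three frames then give $(1-\xi)L+\tfrac12(3\xi-1)Z_z$, which covers the required anisotropies for $\xi\in[0,1/2]$.

Our guarantees concern scaling in a closed system. The constant $C_\eta$ grows rapidly as $\eta$ decreases, because the composite pulses become long. Theorem 1 also requires Rabi frequencies and switching rates that grow polynomially, and it neglects Rydberg decay. We have performed no simulations, and do not claim shorter pulses than those of Ref. [15] for its targets at $N\le19$.

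## VI. Conclusion

A global drive gives exact universal control of the Dicke manifold on every connected graph of nonnegative $XX$ couplings. For planar dipolar arrays, efficiently computable pulses reach any state in time $N^{3/2+\eta}/V$ and any gate in time $N^{5/2+\eta}/V$, up to constants and with inverse-polynomial error. The failure to prepare extremal states in Ref. [15] therefore does not reflect an obstruction to reachability or to polynomial-time control.

The time exponents are optimal for $\alpha\le D$. For planar dipolar arrays, a factor of about $\sqrt N$ remains between our upper and lower bounds. It arises because we keep the anisotropy below the Heisenberg gap. Whether stronger anisotropy can remove it is open, as is the optimal control time at fixed Rabi frequency.

## Appendix A: Spectral Gap of Random Twisting

We prove Lemma 2. The spherical tensors $T_{\ell q}$, with $1\le\ell\le N$ and $|q|\le\ell$, form an orthonormal basis of the traceless operators on $\mathcal D$. Let $\mathcal Z=n^{-1}{\rm ad}_{J_z^2}$, which is Hermitian on this space.

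**Reduction to a Markov chain.** Suppose that a random operator has a rotation-invariant distribution. By Schur's lemma, its second-moment matrix is block diagonal in $\ell$ and scalar on each block. It is thus determined by the mean squared norm in each rank. A random short twist followed by a Haar rotation updates these weights by the stochastic matrix

$$
P_{\ell\ell'}=\frac1{2\ell+1}\,\mathbb E_\vartheta\sum_q\big|\langle T_{\ell'q},e^{i\vartheta\mathcal Z}T_{\ell q}\rangle\big|^2,
$$

where $\vartheta$ is uniform on $[-1,1]$. Since this distribution is symmetric, $P$ is reversible with respect to $\pi_\ell=(2\ell+1)/(n^2-1)$.

We show below that $P$ has a spectral gap bounded below by an absolute constant. The protocol runs the lazy chain $(1+P)/2$ from $\ell=1$. After $r$ steps, its distribution differs from $\pi_\ell$ by at most $\pi_\ell n^2(1-c)^r$. For $r=\lceil C\ln n\rceil$ it is therefore at least $\pi_\ell/2$. Writing $Y_\ell$ for the rank-$\ell$ part of $Y$, we obtain

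$$
\mathbb E[{\rm tr}(XY)]^2\ge\|X\|_2^2\sum_\ell\frac{\pi_\ell}{2}\frac{\|Y_\ell\|_2^2}{2\ell+1}\ge\frac{\|X\|_2^2\|Y\|_2^2}{2n^2}.
$$

**A dual bound.** Let $f$ be real with $\sum_\ell(2\ell+1)f_\ell=0$, and put $\|f\|^2=\sum_\ell(2\ell+1)f_\ell^2$. Let $\mathcal F$ multiply $T_{\ell q}$ by $f_\ell$. The gap estimate we need is $\mathcal E\ge c\|f\|^2$, where

$$
\mathcal E=\sum_{\ell,\ell'}(2\ell+1)P_{\ell\ell'}(f_\ell-f_{\ell'})^2=\mathbb E_\vartheta\big\|[\mathcal F,e^{i\vartheta\mathcal Z}]\big\|_2^2 .
$$

In an eigenbasis of $\mathcal Z$, with eigenvalue differences $\omega_{ab}$,

$$
\mathcal E=2\sum_{a,b}|\mathcal F_{ab}|^2\Big(1-\frac{\sin\omega_{ab}}{\omega_{ab}}\Big)\ge\frac14\sum_{a,b}|\mathcal F_{ab}|^2\frac{\omega_{ab}^2}{1+\omega_{ab}^2}.
$$

For any superoperator $\mathcal B$, Cauchy–Schwarz then gives

$$
\big|{\rm tr}(\mathcal F[\mathcal Z,\mathcal B])\big|^2\le4\mathcal E\,\big(\|\mathcal B\|_2^2+\|[\mathcal Z,\mathcal B]\|_2^2\big).\tag{A1}
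$$

It suffices to find $\mathcal B$ for which the trace equals $\|f\|^2$ and the last factor is $O(\|f\|^2)$.

**The test operator.** We have $[J_z^2,T_{\ell q}]=q\{J_z,T_{\ell q}\}$. With standard phases, the anticommutator obeys the three-term recurrence

$$
\{J_z,T_{\ell q}\}=t_{\ell+1,q}T_{\ell+1,q}+t_{\ell q}T_{\ell-1,q},\qquad t_{\ell q}^2=\frac{(\ell^2-q^2)(n^2-\ell^2)}{4\ell^2-1}.
$$

At $q=0$ this is the recurrence of the discrete Chebyshev polynomials, and the Wigner–Eckart theorem gives the dependence on $q$. There is no diagonal term, because $|\langle m|T_{\ell q}|m'\rangle|$ is invariant under $(m,m')\mapsto(-m',-m)$.

Thus $\mathcal Z$ only couples $(\ell-1,q)$ to $(\ell,q)$, with entry $\beta_{\ell q}=qt_{\ell q}/n$. Summing over $|q|<\ell$ gives

$$
\Gamma_\ell:=\sum_q\beta_{\ell q}^2=\frac{\ell(\ell^2-1)}{15}\Big(1-\frac{\ell^2}{n^2}\Big),\qquad\nu_{\ell q}:=\frac{\beta_{\ell q}^2}{\Gamma_\ell}=\frac{15q^2(\ell^2-q^2)}{\ell(\ell^2-1)(4\ell^2-1)}
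$$

for $2\le\ell\le N$. We use the last expression also at $\ell=n$, and set $\nu_{1q}=0$.

Define the flux $I_\ell=\sum_{j<\ell}(2j+1)f_j$, so that $I_1=I_n=0$. Let $\mathcal B$ be real and antisymmetric, with entries

$$
\langle T_{\ell q},\mathcal BT_{\ell-1,q}\rangle=\frac{\beta_{\ell q}I_\ell}{2\Gamma_\ell},\qquad2\le\ell\le N,
$$

and no others apart from their transposes. The commutator $[\mathcal Z,\mathcal B]$ is symmetric and conserves $q$. Up to transposition, its nonzero entries are

$$
\begin{aligned}
(\ell,\ell):&\quad\nu_{\ell+1,q}I_{\ell+1}-\nu_{\ell q}I_\ell,\\
(\ell+1,\ell-1):&\quad\tfrac12\sqrt{\nu_{\ell q}\nu_{\ell+1,q}}\,\big(r_\ell I_\ell-I_{\ell+1}/r_\ell\big).
\end{aligned}\tag{A2}
$$

In the second line, $2\le\ell\le N-1$ and $r_\ell=\sqrt{\Gamma_{\ell+1}/\Gamma_\ell}$. The diagonal entries sum over $q$ to $I_{\ell+1}-I_\ell=(2\ell+1)f_\ell$. Hence ${\rm tr}(\mathcal F[\mathcal Z,\mathcal B])=\|f\|^2$.

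**Norm estimates.** Put $m_\ell=\min(\ell,n-\ell)$. On the ranges used above, the explicit formulas give

$$
\nu_{\ell q}=O(\ell^{-1}),\quad\nu_{\ell+1,q}-\nu_{\ell q}=O(\ell^{-2}),\quad r_\ell^{\pm1}=1+O(m_\ell^{-1}),\quad\Gamma_\ell\ge c\,\ell m_\ell^2 .
$$

Each entry in Eq. (A2) is therefore $O(|f_\ell|+|I_\ell|/(\ell m_\ell))$, and there are $O(\ell)$ entries for each $\ell$. Also $\|\mathcal B\|_2^2=\sum_\ell I_\ell^2/(2\Gamma_\ell)$. It follows that

$$
\|\mathcal B\|_2^2+\|[\mathcal Z,\mathcal B]\|_2^2\le C\|f\|^2+C\sum_{\ell=2}^N\frac{I_\ell^2}{\ell m_\ell^2}.
$$

Let $u_j=\sqrt{2j+1}\,|f_j|$. For $\ell\le n/2$, the quantity $|I_\ell|/(\sqrt\ell\,m_\ell)$ is at most twice the average of $u_1,\dots,u_\ell$. For $\ell>n/2$, it is at most twice the average of $u_\ell,\dots,u_N$, because $I_\ell=-\sum_{j\ge\ell}(2j+1)f_j$.

Hardy's inequality states that $\sum_\ell(\ell^{-1}\sum_{j\le\ell}u_j)^2\le4\sum_ju_j^2$. Applying it from each end bounds the last sum by $32\|f\|^2$. Equation (A1) now gives $\mathcal E\ge c\|f\|^2$. ∎

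## Appendix B: Estimates for the Adiabatic Expansion

We prove Lemma 3. On coefficient arrays,

$$
(\mathcal Lf)(B)=\sum_ew_e\,[f(\tau_eB)-f(B)]
$$

is the generator of the symmetric exclusion process.

**Part (a).** Caputo, Liggett and Richthammer proved that, on any connected weighted graph, this process has the same spectral gap as the one-particle random walk, for every particle number from $1$ to $N-1$ [25]. In our normalization that gap is one. So $G$ has Euclidean operator norm at most $1/2$ on arrays with $\langle h\rangle=0$.

The equation $-\mathcal Lf=h$ reads $\mathcal Mf=h+G\mathcal Mf$, and hence $\mathcal Mf=\sum_{j\ge0}G^jh$. For arrays with no constant term, $\|h\|_*\le\|h\|_1\le N\|h\|_*$, and there are at most $N^d$ coefficients. Since $G$ is also a contraction for $\|\cdot\|_*$,

$$
\|G^jh\|_*\le\min\big(1,\,N^{d+1}2^{-j}\big)\,\|h\|_* .
$$

Summing over $j$ proves (a).

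**Part (b).** Split each $\mathcal Mf_j$ into the positive and negative parts of its real and imaginary parts. By multilinearity, the triangle inequality and continuity, it suffices to treat arrays $f$ with $\mathcal Mf>0$ on all nonempty sets of size at most $d$. On these sets $0<f(B)\le1$, and $|f|_{\rm loc}\le1$.

In Steps 1–3, powers and products of arrays are taken entry by entry. Put $p=1-1/\lambda\ge1/2$. Hölder's inequality gives $|f^p|_{\rm loc}\le N^{d/\lambda}\le e^d$. Since $G$ preserves positivity,

$$
0\le h\le\mathcal M\Psi\quad\Longrightarrow\quad\|h\|_*\le|\Psi|_{\rm loc}.\tag{B1}
$$

Define the site density $\rho_h(i)=\sum_{B\ni i}|h(B)|$, viewed as an array on single sites. Taking densities commutes with site permutations, so

$$
\|h\|_*=\max_i\,(G\rho_h)(i).\tag{B2}
$$

*Step 1: gradients of square roots.* Let

$$
\gamma_f(B)=\sum_ew_e\big(\sqrt{f(\tau_eB)}-\sqrt{f(B)}\big)^2 .
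$$

For $y,z\in(0,1]$, Taylor's theorem gives

$$
y^p+py^{p-1}(z-y)-z^p\ge\frac{p(1-p)}2\,\frac{(z-y)^2}{\max(y,z)}\ge\frac{(\sqrt z-\sqrt y)^2}{4\lambda}.
$$

Set $y=f(B)$ and $z=f(\tau_eB)$, and sum with weights $w_e$. This yields

$$
\mathcal M(f^p)\ge(1-p)f^p+pf^{p-1}\mathcal Mf+\frac{\gamma_f}{4\lambda}\ge\frac{\gamma_f}{4\lambda}.
$$

By Eq. (B1),

$$
\|\gamma_f\|_*\le4e^d\lambda.\tag{B3}
$$

*Step 2: multiplication by a site function.* Let $q\ge0$ be a nonzero array on single sites. Put $u=Gq$, which is strictly positive because the graph is connected. Define $\hat q(B)=\sum_{i\in B}q(i)$, and define $\hat u$ in the same way. Then $\mathcal M\hat u=\hat q$ and $\hat u\le d\|q\|_*$.

Consider $\Psi=f^p\hat u^{1-p}$. The function $(y,z)\mapsto y^pz^{1-p}$ is concave and homogeneous of degree one. It therefore lies below each of its tangent planes, and these planes pass through the origin. Using the tangent plane at $(f(B),\hat u(B))$ gives

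$$
\mathcal M\Psi\ge p\,(\hat u/f)^{1-p}\mathcal Mf+(1-p)(f/\hat u)^p\mathcal M\hat u\ge\frac{f\hat q}{\lambda\,(d\|q\|_*)^p}.
$$

Also $|\Psi|_{\rm loc}\le e^d(d\|q\|_*)^{1-p}$. By Eq. (B1),

$$
\|f\hat q\|_*\le de^d\lambda\,\|q\|_* .\tag{B4}
$$

*Step 3: two gradients.* Let $f$ and $f'$ be two of our positive arrays, and put $a_e=\|\nabla_ef'\|_1\le4$. Only sets containing exactly one endpoint of $e$ contribute to $a_e$. These sets carry total $f'$-mass at most two, and $\tau_e$ pairs them. For either endpoint $i$, Cauchy–Schwarz gives

$$
a_e^2\le8\sum_B\big(\nabla_e\sqrt{f'}\big)(B)^2=16\sum_{B\ni i}\big(\nabla_e\sqrt{f'}\big)(B)^2 .
$$

Hence $q(i):=\sum_{e\ni i}w_ea_e^2\le16\rho_{\gamma_{f'}}(i)$. Equations (B2) and (B3) imply $\|q\|_*\le C\lambda$. Moreover,

$$
2\sum_ew_ea_e^2=\sum_iq(i)=\sum_i(Gq)(i)\le CN\lambda,
$$

which is the second claim of (b).

Next, write $D_e=|\nabla_e\sqrt f|$. Then

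$$
a_e|\nabla_ef|\le a_eD_e\big(D_e+2\sqrt f\big)\le5D_e^2+a_e^2f .
$$

The left side vanishes at $B$ unless $e$ meets $B$. Summing over these edges gives $\sum_ew_ea_e|\nabla_ef|\le5\gamma_f+f\hat q$. Equations (B3) and (B4) then yield

$$
\Big\|\sum_ew_e\|\nabla_ef'\|_1\,|\nabla_ef|\,\Big\|_*\le C\lambda^2.\tag{B5}
$$

*Step 4: operator products.* Multiplying two spin monomials takes the symmetric difference of their supports. The density of the operator product $\prod_j\nabla_ef_j$ is therefore at most

$$
\sum_j\rho_{\nabla_ef_j}\prod_{j'\ne j}\|\nabla_ef_{j'}\|_1 .
$$

In each summand, keep one factor $\|\nabla_ef_{j'}\|_1$ and bound the other $r-2$ by four. Sum over edges with weights $w_e$, and apply Eqs. (B2) and (B5). The result is at most $r4^{r-2}C\lambda^2$, which is the first claim of (b). ∎
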